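\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\def\mb{\mathcal{B}}
\def\mf{\mathcal{F}}
\def\mg{\mathcal{G}}
\def\mk{\mathcal{K}}
\def\mpp{\mathcal{P}}
\def\mq{\mathcal{Q}}
\def\ms{\mathcal{S}}
\def\mz{\mathcal{Z}}
\def\bs{\setminus}
\def\ve{\varepsilon}
\def\sd{\mathbin{\triangle}}
\def\Ex{\mathbb{E}}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Ent}{Ent}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cl}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{re}{Remark}

\title{\bf Sharp ranges for $s$-almost $t$-intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

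\begin{abstract}
A family of $k$-subsets of an $n$-set is $s$-almost $t$-intersecting if every member meets at most $s$ others in fewer than $t$ points. For $t\geq2$, we prove that the largest such families are the $t$-stars whenever $n>(t+1)(k-t+1)$ and $s\leq c\binom{n-k-1}{k-t}$, where $c>0$ is absolute. The bound on $n$ is best possible. As $n/(k-t)\to\infty$, the best constant tends to $1/2$, uniformly in $t$; this is a special case of an $s$-almost version of the Complete Intersection theorem. We also extend the Hilton--Milner type theorem of Liu, Wang and Yao to the same range of $n$. For $k\geq t+6$ and large $n/(k-t)$, its conclusion holds if and only if $s+t<\binom{n-k-2}{k-t-1}$.
\end{abstract}

\section{Introduction}

Throughout, $n$, $k$, $t$ and $s$ are positive integers with $k>t$ and $n>2k-t$, and $\binom{[n]}{k}$ is the family of $k$-subsets of $[n]=\{1,\ldots,n\}$. Two $k$-sets are \textit{adjacent} if they share fewer than $t$ points; this defines the \textit{generalized Kneser graph} $K(n,k,t)$. Its independent sets are the \textit{$t$-intersecting} families.

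For $0\leq r\leq k-t$ and $X\in\binom{[n]}{t+2r}$, the \textit{Frankl family}
$$\mk(X)=\left\{F\in\binom{[n]}{k}:|F\cap X|\geq t+r\right\}$$
is $t$-intersecting. For $r=0$ it is called a \textit{$t$-star}. Write $M_r=|\mk(X)|$ and $M=\max_rM_r$. By the Complete Intersection theorem of Ahlswede and Khachatrian \cite{AK}, $M$ is the independence number of $K(n,k,t)$. For $n>(t+1)(k-t+1)$ only the $t$-stars attain it. This is the exact form of the Erd\H{o}s--Ko--Rado theorem \cite{EKR,F78,W}.

A family is \textit{$s$-almost $t$-intersecting} if it induces a subgraph of maximum degree at most $s$. For $t=1$, Gerbner et al.\ \cite{G} showed that stars remain the largest such families when $n$ is large. Frankl and Kupavskii \cite{FK2}, for $n/k^2\to\infty$, and Chau, Ellis, Friedgut and Lifshitz \cite{CEFL}, for $n/k\to\infty$, showed that this persists up to $s=(\frac12-o(1))\binom{n-k-1}{k-1}$, and that $\frac12$ is optimal. For general $t$, Liu, Wang and Yao \cite[Theorem 1.1]{LWY} proved that the $t$-stars are the only largest families if
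$$n\geq(k-t+1)\left(t+1+3s^{\frac1{k-t}}\right).$$
This condition forces $n\geq(t+4)(k-t+1)$ and $s\leq3^{-(k-t)}\binom{n-k-1}{k-t}$.

Our first result finds the threshold for $s$ asymptotically, uniformly in $t$. It also applies when the $t$-stars are not the largest Frankl families. Set
$$D_r=\binom{t+r-1}{r}\binom{n-k-r-1}{k-t-r},\qquad\text{so that}\qquad D_0=\binom{n-k-1}{k-t}.$$

\begin{thm}\label{T1}
For every $\ve>0$ there is $C=C(\ve)$ such that the following hold whenever $n\geq C(k-t)$ and $M_r=M$.
\begin{enumerate}[\normalfont(i)]
\item If $s\leq(\frac12-\ve)D_r$, then every largest $s$-almost $t$-intersecting family in $\binom{[n]}{k}$ is a Frankl family.
\item If $s\geq(\frac12+\ve)D_r$, then some $s$-almost $t$-intersecting family in $\binom{[n]}{k}$ has more than $M$ members.
\end{enumerate}
\end{thm}

With a smaller constant in place of $\frac12$, we obtain the whole Erd\H{o}s--Ko--Rado range for every $t\geq2$.

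\begin{thm}\label{T2}
There is an absolute constant $c>0$ with the following property. If $n>\max\{3,t+1\}(k-t+1)$ and $s\leq c\binom{n-k-1}{k-t}$, then every largest $s$-almost $t$-intersecting family in $\binom{[n]}{k}$ is a $t$-star.
\end{thm}

Next we consider $s$-almost $t$-intersecting families that are not $t$-intersecting, and call the largest of these \textit{extremal}. For $t=1$ they were determined by Frankl and Kupavskii \cite{FK1} for $s=1$ and most $n$, and by Taherkhani \cite{Ta} for general $s$ and large $n$. Call a family \textit{standard} if, for some disjoint $Y\in\binom{[n]}{t}$ and $W\in\binom{[n]}{k-t+1}$, it consists of
\begin{itemize}
\item all $k$-sets that contain $Y$ and meet $W$,
\item exactly $s$ of the $k$-sets that contain $Y$ and avoid $W$, and
\item exactly $\min\{s,t\}$ of the sets $(Y\bs\{y\})\cup W$ with $y\in Y$.
\end{itemize}
Liu, Wang and Yao \cite[Theorem 1.2]{LWY} proved that all extremal families are standard if $k\geq t+2$ and
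$$n\geq2(t+1)^2(k-t+1)^2+6(k-t+1)s^{\frac1{k-t-1}}.$$
For $t\geq2$ we reduce the first term to $(t+1)(k-t+1)$. For most parameters we also find exactly which $s$ are allowed.

\begin{thm}\label{T3}
There are absolute constants $c,C>0$ such that the following hold whenever $k\geq t+2$ and $n>\max\{3,t+1\}(k-t+1)$.
\begin{enumerate}[\normalfont(i)]
\item If $s\leq c\binom{n-k-2}{k-t-1}$, then all extremal families are standard.
\item If $k\geq t+6$ and $n\geq C(k-t)$, then all extremal families are standard if and only if
$$s+t<\binom{n-k-2}{k-t-1}.$$
\end{enumerate}
\end{thm}

The condition $n\geq C(k-t)$ in (ii) is automatic for $t\geq C$. Remarks \ref{R1} and \ref{R2} discuss sharpness. We do not compute the constants $c$ and $C$, so the explicit bounds of \cite{LWY} remain useful for small parameters. When $n/(k-t)$ is bounded, we determine neither the best constant in Theorem \ref{T2} nor what happens below its range of $n$.

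Section \ref{S2} collects the tools. Sections \ref{S3}, \ref{S4} and \ref{S5} contain the proofs of the three theorems, and the binomial estimates are postponed to Section \ref{S6}.

\section{Preliminaries}\label{S2}

Put $d=k-t$ and $p=d/n$. Logarithms are natural. The \textit{distance} between two sets is the size of their symmetric difference, so two $k$-sets are adjacent exactly when their distance exceeds $2d$.

Given $X\subseteq[n]$, we call $V_1=X$ and $V_2=[n]\bs X$ the \textit{blocks}, and write $n_i=|V_i|$ and $\widehat F=F\sd X$. Define the \textit{sphere}
$$\ms(X,a)=\left\{F\in\binom{[n]}{k}:|\widehat F|=a\right\}.$$
If it is non-empty, then $F\mapsto\widehat F$ maps it onto the family of all sets with $a_i$ points in $V_i$ for $i=1,2$, where
\begin{equation}\label{type}
n_1-2a_1=k-a,\qquad n_2-2a_2=n-k-a.
\end{equation}
We call $(a_1,a_2)$ its \textit{type}. The radii of the non-empty spheres about $X$ all have the same parity. Moreover, $\ms(X,d)\neq\emptyset$ exactly when $|X|=t+2r$ with $0\leq r\leq d$. In that case its type is $(a_1,a_2)=(r,d-r)$, and
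\begin{equation}\label{ball}
\mk(X)=\bigcup_{a\leq d}\ms(X,a),\qquad D_r=\binom{n_1-a_1-1}{a_1}\binom{n_2-a_2-1}{a_2}.
\end{equation}

Let $R(\ell,u,v)=\binom{\ell-u}{v}/\binom{\ell}{v}$ be the probability that a random $u$-subset and a random $v$-subset of an $\ell$-set are disjoint. Note that $R(\ell,u,v)\leq e^{-uv/\ell}$. As an approximation to $R(n,d,d)$ we use
$$\rho=e^{-n\Phi(p,p)},\qquad\text{where}\quad\Phi(\alpha,\beta)=\int_0^\alpha\!\!\int_0^\beta\frac{dx\,dy}{1-x-y}.$$

The \textit{shift} from $y$ to $x$, introduced in \cite{EKR}, replaces each member $F$ of a family such that $y\in F$ and $x\notin F$ by $(F\bs\{y\})\cup\{x\}$, unless that set is already a member. Part (i) below is well known.

\begin{lem}\label{shift}
\begin{enumerate}[\normalfont(i)]
\item For any $j$, applying the same shift to families $\mpp$ and $\mq$ does not increase the number of pairs $(A,B)\in\mpp\times\mq$ with $|A\cap B|\leq j$.
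\item Let $|X|=t+2r$ with $0\le r\le d$. A $k$-set $F\notin\mk(X)$ has at least $D_r$ neighbours in $\mk(X)$, and their number is a non-decreasing function of $|\widehat F|$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Only pairs in which both sets contain exactly one of $x,y$ are affected. Fix the parts of the two sets outside $\{x,y\}$. If one of the families contains both extensions of its part, the count is unchanged. If each contains one extension, then after the shift both extensions use $x$, so their intersection has not decreased.

(ii) By symmetry the number depends only on $|\widehat F|$. If $|\widehat F|=d+2$, the neighbours are the $D_r$ sets $G\in\ms(X,d)$ with $\widehat G\cap\widehat F=\emptyset$. Shifts from $V_2$ to $V_1$ preserve $\mk(X)$, so monotonicity follows from (i) applied to $\{F\}$ and $\mk(X)$.
\end{proof}

For a random element $Z$ of a finite set $\Omega$, let $\df(Z)=\log|\Omega|-\Ent(Z)$, where $\Ent$ is Shannon entropy. This is the relative entropy of $Z$ with respect to the uniform distribution. If $Z$ lies with probability at least $\gamma$ in a set of size at most $\beta|\Omega|$, where $\beta\leq1$, then
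\begin{equation}\label{deficit}
\df(Z)\geq\gamma\log(1/\beta)-\log2.
\end{equation}
For a random set with a prescribed number of points in each block, $\Omega$ is the family of all such sets. The next inequality is known in much greater generality; see \cite{CGM} for one block. We include a proof.

\begin{lem}\label{contract}
Let $Z$ be a random set with $u_i$ points in $V_i$. Obtain $Y$ by keeping, independently for each $i$, a uniformly random $v_i$-subset of $Z\cap V_i$. If $v_i\leq\eta u_i$ for each $i$, then $\df(Y)\leq\eta\df(Z)$. The same holds with only one block.
\end{lem}
\begin{proof}
First take one block, of size $\ell$. List $Z$ in random order as $z_1,\ldots,z_u$, and put $\delta_j=\log(\ell-j+1)-\Ent(z_j\mid z_1,\ldots,z_{j-1})$. Then $\df(\{z_1,\ldots,z_v\})=\delta_1+\cdots+\delta_v$, so it suffices to show $\delta_j\leq\delta_{j+1}$. Given $z_1,\ldots,z_{j-1}$, the points $z_j$ and $z_{j+1}$ have the same law and always differ. Two independent samples from that law differ with probability at most $\frac{\ell-j}{\ell-j+1}$. Hence the mutual information of $z_j$ and $z_{j+1}$ is at least $\log\frac{\ell-j+1}{\ell-j}$, which gives $\delta_j\leq\delta_{j+1}$.

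For two blocks, write $Y_i=Y\cap V_i$ and $Z_i=Z\cap V_i$. Since $Y_1$ and $Y_2$ are independent given $Z_1$,
\[\df(Y)\leq\df(Y_1)+\df(Y_2\mid Z_1)\leq\eta\df(Z_1)+\eta\df(Z_2\mid Z_1)=\eta\df(Z).\qedhere\]
\end{proof}

The last two results are needed only when $p$ is bounded away from $0$. The first is the general removal theorem of Lifshitz, applied to two edges with $t-1$ common points. The second is a qualitative form of the stability theorem of Ellis, Keller and Lifshitz.

\begin{thm}[\cite{Li}]\label{removal}
For all $t$ and $\ve>0$ there is $\delta>0$ with the following property. Suppose $1/\delta\leq k\leq(\frac12-\ve)n$, and at most a $\delta n^{1-t}$ fraction of the pairs of $k$-sets with exactly $t-1$ common points lie in $\mf\subseteq\binom{[n]}{k}$. Then $\mf$ can be made $t$-intersecting by deleting at most $\ve\binom nk$ members.
\end{thm}

\begin{thm}[\cite{EKL}]\label{stability}
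For all $t$ and $\zeta>0$ there is $r_0$ such that, for every $\ve>0$, the following holds for some $\delta>0$ and all large $n$. If $\zeta n<k<(\frac12-\zeta)n$ and $\mf\subseteq\binom{[n]}{k}$ is $t$-intersecting with $|\mf|\geq M-\delta\binom nk$, then $|\mf\bs\mk(X)|\leq\ve\binom nk$ for some Frankl family with $|X|\leq t+2r_0$.
\end{thm}

\section{Proof of Theorem \ref{T1}}\label{S3}

In this section $p$ is small and all implied constants are absolute. The main step is a counting lemma for families that may be very sparse. Its proof shifts only while a degree condition is preserved, in the spirit of Frankl's shifting ad extremis \cite{F24}. It then couples two random sets point by point, as in Marton's method \cite{Ma}.

\begin{lem}\label{count}
For every $\ve>0$ there is $\theta\in(0,\ve]$ such that the following holds whenever $p$ is small enough in terms of $\ve$. Let $X\subseteq[n]$, $h\geq1$ and $|a-d|,|b-d|\leq h$. Let $\mpp\subseteq\ms(X,a)$ and $\mq\subseteq\ms(X,b)$ each have at least $p^hM$ members. Suppose that every point lies in $\widehat A$ for at most $\theta|\mpp|$ members $A\in\mpp$. Then at least $(1-\ve)\rho|\mpp||\mq|$ pairs $(A,B)\in\mpp\times\mq$ satisfy $|\widehat A\cap\widehat B|\leq\ve h$.
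\end{lem}
\begin{proof}
We may assume $2\sqrt p\leq\theta$. Below, $o(1)$ tends to $0$ with $\theta$, uniformly in everything else. Replace every member by its symmetric difference with $X$, and let $(a_1,a_2)$ and $(b_1,b_2)$ be the two types. Set
$$H=h\log(1/p),\qquad L=p^{-1/4},\qquad m=\lceil LH/p\rceil.$$
Note that $\sqrt p\,LH=o(h)$.

\medskip\noindent\textbf{Step 1.} \textit{Shifting.}
Call a point \textit{frozen} if it lies in more than $\sqrt p\,|\mpp|$ members of $\mpp$. As long as there are unfrozen points $x<y$ in the same block such that the shift from $y$ to $x$ changes $\mpp$ or $\mq$, apply this shift to both families. The process terminates, and by Lemma \ref{shift} (i) it suffices to count pairs in the final families. A shift leaves $x$ in at most $2\sqrt p\,|\mpp|$ members of $\mpp$, and does not change the degree of a frozen point. So the degree hypothesis is preserved. Let $J$ be the final set of frozen points.

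Let $A$ and $B$ be uniform in the final families, and put $\pi_x=\Pr[x\in A]$ and $\pi'_x=\Pr[x\in B]$. Let $\psi$ be the function in (\ref{psi}). Lemma \ref{sphere} gives
\begin{equation}\label{budget}
\df(A)=O(H),\qquad\psi(a_i,pn_i)=O(H),\qquad|a_i-pn_i|=O\big(\sqrt{Hpn_i}+H\big),
\end{equation}
and likewise for $B$. Applying Lemma \ref{contract} to a random point of $A\cap V_i$ (if $a_i>0$), we get
$$\sum_{x\in V_i}\psi(\pi_x,p)=\sum_{x\in V_i}\pi_x\log\frac{\pi_xn_i}{a_i}+\psi(a_i,pn_i)\leq\df(A)+\psi(a_i,pn_i)=O(H).$$
If $\pi_x>\sqrt p$, then $\psi(\pi_x,p)\geq\frac13\pi_x\log(1/p)$. Hence the $\pi_x$ exceeding $\sqrt p$ have sum $O(h)$, and the same holds for the $\pi'_x$. Consequently $|J|=O(h/\sqrt p)$ and $\sum_{x\in J}\pi'_x=O(h)$.

Call $V_i$ \textit{small} if $n_i<2m$, and \textit{large} otherwise. By (\ref{budget}), $b_i=O(LH)$ in a small block, while $a_i,b_i=(1+o(1))pn_i$ in a large block. Let $J^+$ be the union of $J$ and the small blocks. Then
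\begin{equation}\label{frozen}
\sum_{x\in J^+}\pi_x\pi'_x=O(\theta h+\sqrt p\,LH)=o(h).
\end{equation}
If both blocks are small, Markov's inequality finishes the proof, since $\rho\leq1$. So assume that some block is large.

In a large block, list $V_i\bs J$ as $x_1<\cdots<x_{N_i}$, where $N_i\geq n_i/2\geq m$. Let $u_\ell$ and $v_\ell$ be the numbers of points of $A$ and $B$ in $\{x_1,\ldots,x_\ell\}$. Call $A$ \textit{regular} if $p\ell/2\leq u_\ell\leq2p\ell$ for all $m\leq\ell\leq N_i$ in every large block, and similarly for $B$. By Chernoff's bound for the hypergeometric distribution, the irregular sets form a fraction $O(p^{-1}e^{-\Omega(LH)})$ of all sets of their type. Our families have density $e^{-O(H)}$, so $A$ and $B$ are each regular with probability $1-o(1)$.

\medskip\noindent\textbf{Step 2.} \textit{A coupling of $A$ and $B$.}
First reveal $A\cap J^+$ and $B\cap J^+$ independently. Then, in each large block in turn, treat the points $x_\ell$ for $\ell=N_i,N_i-1,\ldots,m+1$ as follows.

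Let $\alpha$ be the probability that $x_\ell\in A$, given the revealed part of $A$, and define $\beta$ in the same way for $B$. The numbers $\bar\alpha=u_\ell/\ell$ and $\bar\beta=v_\ell/\ell$ are already known. The families are stable under shifts among $x_1,\ldots,x_\ell$, so the conditional probabilities of these points are non-increasing. Hence $\alpha\leq\bar\alpha$ and $\beta\leq\bar\beta$. If $\max\{\bar\alpha,\bar\beta\}>2p$, abandon this stage altogether. Otherwise put $x_\ell$ in $A$ only, in $B$ only, or in neither, with probabilities $\alpha$, $\beta$ and $1-\alpha-\beta$.

Finally, reveal the rest of $A$ and the rest of $B$ independently, each according to its own conditional law. Each of $A$ and $B$ is uniform in its family. Let $\Gamma$ be their joint law.

If both sets are regular, the second stage is not abandoned. Then $A\cap B$ lies in the union of $J^+$ and the first $m$ points of the large blocks. Consider the moment before the final stage. In a large block, $x_1$ has the largest conditional probability of lying in $A$ among $x_1,\ldots,x_m$, and the mean of this probability is $\pi_{x_1}\leq\sqrt p$. So, on the event that the second stage is completed and $v_m\leq2pm$, these $m$ points contribute at most $2pm\sqrt p=o(h)$ to $\Ex|A\cap B|$. Together with (\ref{frozen}), this shows that $|A\cap B|\leq\ve h$ with probability $1-o(1)$.

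\medskip\noindent\textbf{Step 3.} \textit{Comparing $\Gamma$ with the product law.}
The ratio $\Gamma(A,B)|\mpp||\mq|$ is a product with one factor $f(\alpha,\beta)$ for each step of the second stage. For the three outcomes, this factor equals
$$\frac1{1-\beta},\qquad\frac1{1-\alpha},\qquad\frac{1-\alpha-\beta}{(1-\alpha)(1-\beta)},$$
respectively. In each case $f(\bar\alpha,\bar\beta)=R(\ell-1,u_{\ell-1},v_{\ell-1})/R(\ell,u_\ell,v_\ell)$. Put $\xi=\log f(\alpha,\beta)-\log f(\bar\alpha,\bar\beta)$. Since $R$ is non-increasing in its last two arguments, for regular $A$ and $B$ we have
\begin{equation}\label{ratio}
\log\big(\Gamma(A,B)|\mpp||\mq|\big)\leq\sum\xi+\sum_{V_i\text{ large}}\big(\log R(m,u_m,v_m)-\log R(N_i,a_i,b_i)\big).
\end{equation}
Here $\log R(m,u_m,v_m)\leq-p^2m/4\leq-pLH/4$. By (\ref{budget}), in a large block $(a_i-pN_i)^2/N_i=O(pH)$, and
$$\sum_{V_i\text{ large}}(a_i-pN_i)=(a-d)-\sum_{V_i\text{ small}}(a_i-pn_i)+O(p|J|)=O(\sqrt L\,H).$$
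The same holds for the $b_i$. Thus Lemma \ref{taylor} yields
$$-\sum_{V_i\text{ large}}\log R(N_i,a_i,b_i)\leq-\log\rho+O(p\sqrt L\,H).$$

It remains to bound $\sum\xi$. Put $\Delta=(\alpha-\bar\alpha)^2+(\beta-\bar\beta)^2$, so that $\xi^2=O(\Delta)$. Given the past, the mean of $\log f(x,y)$ is
$$(1-\alpha-\beta)\log(1-x-y)-(1-\alpha)\log(1-x)-(1-\beta)\log(1-y).$$
This function has zero gradient at $(x,y)=(\alpha,\beta)$ and bounded second derivatives on $[0,2p]^2$. So the conditional mean of $\xi$ is $O(\Delta)$.

As $\alpha\leq\bar\alpha\leq2p$, the relative entropy of a Bernoulli($\alpha$) variable with respect to a Bernoulli($\bar\alpha$) variable is at least $\psi(\alpha,\bar\alpha)\geq(\alpha-\bar\alpha)^2/(4p)$. Also, $\bar\alpha$ is the conditional probability of $x_\ell$ for a uniformly random set of the same type as $A$. The chain rule therefore gives
$$\Ex\sum\Delta\leq4p\big(\df(A)+\df(B)\big)=O(pH).$$
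Splitting $\sum\xi$ into its conditional means and a martingale, we obtain $\Ex|\sum\xi|=O(pH+\sqrt{pH})$. Hence, with probability $1-o(1)$,
$$\sum\xi\leq L^{1/4}\big(pH+\sqrt{pH}\big)\leq2L^{3/4}pH+L^{-1/4}.$$

In (\ref{ratio}), the term $-pLH/4$ absorbs both $2L^{3/4}pH$ and $O(p\sqrt L\,H)$. So, with probability $1-o(1)$, the pair $(A,B)$ satisfies $|A\cap B|\leq\ve h$ and $\Gamma(A,B)\leq(1+o(1))/(\rho|\mpp||\mq|)$. There must be at least $(1-o(1))\rho|\mpp||\mq|$ such pairs.
\end{proof}

We now find a Frankl family by maximizing over all spheres. This is a metric analogue of the choice of a maximal dense link in the spread approximation method of Kupavskii and Zakharov \cite{KZ}.

\begin{prop}\label{structure}
For every $\ve>0$ there is $C$ with the following property. Let $p\leq1/C$, and let $\mf\subseteq\binom{[n]}{k}$ be $s$-almost $t$-intersecting with
$$|\mf|\geq CpM,\qquad s\leq\left(\tfrac12-\ve\right)\rho\min\{|\mf|,M\}.$$
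Then there is a Frankl family $\mk$ such that
\begin{enumerate}[\normalfont(i)]
\item $|\mf\bs\mk|\leq2p^4M$;
\item if $|\mf|\geq0.95M$, then $|\mf\bs\mk|\leq p^3|\mk\bs\mf|$.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume $\ve\leq1/15$. Take $\theta$ from Lemma \ref{count}, and then $C$ large.

(i) Choose $X$ and $a$ to maximize $\theta^a|\mf\cap\ms(X,a)|$. Write $a=d-u$ and
$$\mg=\mf\cap\ms(X,d-u),\qquad\mf_j=\mf\cap\ms(X,d+u+2j)\quad(j\in\mathbb Z).$$
The $\mf_j$ partition $\mf$. A set $G\in\mg$ is adjacent to $F\in\mf_j$ exactly when $|\widehat G\cap\widehat F|<j$. The members $G\in\mg$ with $x\in\widehat G$ lie in $\ms(X\sd\{x\},a-1)$, so by maximality there are at most $\theta|\mg|$ of them.

Let $h_0=\max\{1,|u|,\log_p(|\mg|/M)\}$, and let $j_0\geq0$ be the largest integer less than $h_0/10$. For $j>j_0$ we have $\ve(h_0+4j)<j$. Lemma \ref{count} with $h=h_0+4j$ shows that the number $e(\mg,\mf_j)$ of adjacent pairs in $\mg\times\mf_j$ satisfies
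\begin{equation}\label{edges}
e(\mg,\mf_j)\geq(1-\ve)\rho|\mg||\mf_j|\qquad\text{if }j>j_0\text{ and }|\mf_j|\geq p^{4j}M.
\end{equation}
Since $\sum_je(\mg,\mf_j)\leq s|\mg|$, it follows that
$$\sum_{j>j_0}|\mf_j|\leq\frac{s}{(1-\ve)\rho}+2p^4M\leq\frac{|\mf|}2.$$
Maximality also gives $|\mf_j|\leq\theta^{-2(u+j)}|\mg|$. Summing over $j\leq j_0$, we obtain
\begin{equation}\label{large}
|\mg|\geq\frac{1-\theta^2}{2}\,\theta^{2(u+j_0)}|\mf|.
\end{equation}

We claim that $u=j_0=0$. As $|\mg|\leq|\mf|$, (\ref{large}) forces $u\geq-j_0$. As $p\leq\theta^{20}$ and $|\mf|\geq4pM$, it also gives $|\mg|\geq p^{1+(u+j_0)/10}M$. If $u\geq1$, then $|\mg|\leq p^{u/2}M$ by Lemma \ref{sphere}. Hence $u\leq\frac52+\frac{j_0}4$ in all cases. These bounds imply
$$h_0\leq3+j_0<3+h_0/10,$$
so $j_0=0$ and $0\leq u\leq2$. If $u\in\{1,2\}$, then $|\mg|=O(pM)$ by Lemma \ref{sphere}, whereas $|\mg|\geq\theta^4CpM/4$ by (\ref{large}). This is impossible for large $C$, and the claim follows.

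Thus $\ms(X,d)\neq\emptyset$, so $\mk=\mk(X)$ is a Frankl family and $\mf\bs\mk=\bigcup_{j\geq1}\mf_j$. By (\ref{large}), $(1-\ve)\rho|\mg|>s$. Since $e(\mg,\mf_j)\leq s|\mf_j|$, we conclude from (\ref{edges}) that
\begin{equation}\label{layers}
|\mf_j|<p^{4j}M\qquad(j\geq1).
\end{equation}
This proves (i).

(ii) Let $(a_1,a_2)=(r,d-r)$ be the type of $\ms(X,d)$. By (i), $M_r\geq(0.95-2p^4)M$ and $|\mk\bs\mf|\leq(0.05+2p^4)M$. Lemma \ref{degree} now gives
$$s\leq0.6D_r,\qquad\beta:=\frac{|\mk\bs\mf|}{|\ms(X,d)|}\leq\frac1{16},\qquad a_i\leq\eta(n_i-a_i-1)\ \text{ for }\eta=\frac1{120}.$$

Suppose $j\geq1$ and $\mf_j\neq\emptyset$. Choose $F\in\mf_j$ uniformly. Then choose $Z\subseteq\widehat F$ uniformly with $a_i+1$ points in $V_i$ for $i=1,2$. Finally, choose $G$ uniformly among the $D_r$ members of $\ms(X,d)$ with $\widehat G\cap Z=\emptyset$.

We have $\Ex|\widehat G\cap\widehat F|\leq2(j-1)\eta$, so $G$ is adjacent to $F$ with probability at least $1-2\eta$. The probability that $G$ is a neighbour of $F$ in $\mf$ is at most $s/D_r\leq0.6$. Hence $G\in\mk\bs\mf$ with probability at least $1/3$; in particular $\beta>0$. Use (\ref{deficit}), and then apply Lemma \ref{contract} to $\widehat G\subseteq[n]\bs Z$ and to $Z\subseteq\widehat F$. This gives
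$$\frac1{12}\log\frac1\beta\leq\df(\widehat G)\leq\eta\df(Z)\leq\eta\log\frac{|\ms(X,d+2j)|}{|\mf_j|}.$$
By Lemma \ref{sphere}, it follows that $|\mf_j|\leq\beta^{10}p^{-3j}M$. The geometric mean of this bound and (\ref{layers}), with weights $0.1$ and $0.9$, is $p^{3.3j}\beta M$. Summing over $j$ and using $\beta M\leq2|\mk\bs\mf|$ proves (ii).
\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{T1}}}]
(i) A largest family $\mf$ has $|\mf|\geq M$. By Lemma \ref{degree}, $s\leq(\frac12-\frac\ve2)\rho M$ for large $C$. Proposition \ref{structure} gives a Frankl family $\mk$ with
$$|\mk\bs\mf|\leq|\mf\bs\mk|\leq p^3|\mk\bs\mf|.$$
Hence $\mf=\mk$.

(ii) We adapt the construction given for $t=1$ in \cite{CEFL}. Let $|X|=t+2r$ and $(a_1,a_2)=(r,d-r)$. Pick $x_1\in V_1$ and $x_2\in V_2$, and put $X'=X\sd\{x_1,x_2\}$. Let $\mz$ consist of the sets that avoid $x_1,x_2$ and have $a_i$ points in $V_i$ for $i=1,2$. Then
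$$\mk(X)\bs\mk(X')=\{X\sd Z:Z\in\mz\},\qquad\mk(X')\bs\mk(X)=\{X'\sd Z:Z\in\mz\}.$$

Fix $i$ with $a_i\geq1$. Take a smallest $W\subseteq V_i\bs\{x_i\}$ such that $\mz'=\{Z\in\mz:Z\cap V_i\subseteq W\}$ has more than $|\mz|/2$ members. Then $|W|>(n_i-1)/2$, and $a_i=O(pn_i)$ by Lemma \ref{degree}. By minimality,
$$\frac{|\mz'|}{|\mz|}\leq\frac{|W|}{2(|W|-a_i)}=\frac12+O(p).$$
The family $\big(\mk(X)\cap\mk(X')\big)\cup\{X\sd Z,\ X'\sd Z:Z\in\mz'\}$ has $M-|\mz|+2|\mz'|>M$ members. Its adjacent pairs are the pairs $X\sd Z$, $X'\sd Z'$ with $Z\cap Z'=\emptyset$. By (\ref{ball}), its maximum degree is
\[D_r\binom{|W|-a_i}{a_i}\Big/\binom{n_i-1-a_i}{a_i}\leq D_r\frac{|\mz'|}{|\mz|}\leq\left(\frac12+\ve\right)D_r.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S4}

In the range of Theorem \ref{T2} we have $t<1/p$. So Theorem \ref{T1} leaves only bounded values of $t$, which are covered by the next lemma. Recall that
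\begin{equation}\label{small}
D_0=R(n-t,d+1,d)M_0\leq e^{-pd}M_0.
\end{equation}

\begin{lem}\label{dense}
Fix $t$, and consider a sequence of $s$-almost $t$-intersecting families $\mf\subseteq\binom{[n]}{k}$ with $n\to\infty$. Suppose that $k/n$ has a limit in $(0,\frac13]$, that $s=o(D_0)$, and that $|\mf|\geq M-D_0$. Then there are Frankl families $\mk$ with $|\mf\bs\mk|\leq o(1)\,|\mk\bs\mf|$.
\end{lem}
\begin{proof}
Each $k$-set meets $\binom k{t-1}\binom{n-k}{d+1}=\Omega(n^{t-1}D_0)$ others in exactly $t-1$ points, and $D_0=o(\binom nk)$ by (\ref{small}). Theorems \ref{removal} and \ref{stability} give $\mk=\mk(X)$, with $|X|=t+2r$ bounded, such that $|\mf\bs\mk|=o(\binom nk)$. Since $\binom{n-|X|}{d-r}=\Omega(\binom nk)$, it follows that
$$\beta:=|\mk\bs\mf|\Big/\binom{n-|X|}{d-r}=o(1).$$

Let $U\subseteq X$ with $|U|<t+r$, and suppose that $\mf_U=\{F\in\mf:F\cap X=U\}$ is non-empty. There is $U'\in\binom X{t+r}$ with $|U\cap U'|=\max\{0,|U|-r\}<t$. Choose $F\in\mf_U$ uniformly, and then a uniform $(d-r)$-subset $Y$ of $[n]\bs(X\cup F)$. The set $U'\cup Y\in\mk$ is adjacent to $F$, and there are $\Omega(D_0)$ choices of $Y$. So $U'\cup Y\notin\mf$ with probability $1-o(1)$. By (\ref{deficit}) and Lemma \ref{contract} on the block $[n]\bs X$,
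$$(1-o(1))\log\frac1\beta\leq\df(Y)\leq\left(\frac12+o(1)\right)\log\frac{\binom nk}{|\mf_U|}.$$
Thus $|\mf_U|\leq\beta^{3/2}\binom nk=O(\sqrt\beta)\,|\mk\bs\mf|$. Summing over the boundedly many $U$ completes the proof.
\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{T2}}}]
By Lemma \ref{compare}, the Frankl families of size $M$ are the $t$-stars. If no $c$ works, there is a sequence of counterexamples $\mf$ with $s/D_0\to0$, and hence $n\to\infty$. By Theorem \ref{T1}, $p$ is bounded away from $0$. Passing to a subsequence, we may apply Lemma \ref{dense}. Since $|\mf|\geq M$, we get $|\mk\bs\mf|\leq|\mf\bs\mk|\leq o(1)\,|\mk\bs\mf|$. So eventually $\mf=\mk$, a contradiction.
\end{proof}

\begin{re}\label{R1}
Following \cite{LWY}, let $n_1(k,t,s)$ be the least integer from which on the $t$-stars are the only largest families. It was determined there up to a factor $12e$. Let $t\geq2$, put $n_0=(t+1)(d+1)$, and let $n^*$ be the least $n$ with $\binom{n-k-1}{d}\geq2s$. Since $M_1=M_0$ at $n=n_0$, Theorem \ref{T2} gives
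$$n_1(k,t,s)=n_0+1\qquad\text{for }s\leq c\binom{td+1}{d}.$$
In general,
$$n_1(k,t,s)=(1+o(1))\max\{n_0,n^*\}\qquad\text{as }k+s\to\infty.$$
Indeed, multiplying $n$ by $1+\delta$ multiplies $D_0$ by at least $(1+\delta)^d$. For bounded $d$, the formula therefore follows from Theorem \ref{T1}. For $d\to\infty$, it follows from Theorem \ref{T2} and the fact that a set can be added to a $t$-star when $s\geq D_0$.
\end{re}

\section{Proof of Theorem \ref{T3}}\label{S5}

Assume the hypotheses of Theorem \ref{T3}, so that $M=M_0$. Write
$$N=n-k-1,\quad D=\binom Nd,\quad E=\binom{N-1}{d-1},\quad E'=\binom{N-1}{d-2},\quad T=M-D.$$
Then $N>td$ and $N\geq n/2-1$. Moreover,
\begin{equation}\label{sizes}
E=\frac dND,\qquad E'=\frac{d-1}{N-d+1}E\geq\frac{p^2}2D,\qquad T=\sum_{i=0}^d\binom{N+i}{d-1}\geq(d+1)E.
\end{equation}
Standard families exist exactly when $s\leq D$. Their adjacent pairs form a complete bipartite graph $K_{s,\min\{s,t\}}$, and their size is
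$$g=T+s+\min\{s,t\}.$$
We begin with a competing family. Related families appear for $t=1$ in \cite{FK2}.

\begin{ex}\label{twotails}
Let $\max\{2t,E-t\}\leq s\leq D$. Take a $t$-set $Y$ and two $(d+1)$-sets $W_1,W_2\subseteq[n]\bs Y$ with $|W_1\cap W_2|=d$. Among the $k$-sets containing $Y$, choose all that meet both $W_1$ and $W_2$. For $i=1,2$, choose $\min\{s,E\}$ of the $E$ that meet only $W_i$. Also choose $\max\{0,s-E\}$ of the $D-E$ that meet neither. Finally, add the $2t$ sets $(Y\bs\{y\})\cup W_i$.

This family is $s$-almost $t$-intersecting, and has $T-E+s+\min\{s,E\}+2t\geq g$ members. It contains an induced matching with two edges, so it is neither $t$-intersecting nor standard.
\end{ex}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{T3}}}]
In (ii) we have $E\geq3t$ for large $C$. Example \ref{twotails} therefore proves the ``only if'' part when $s\leq D$, and for $s>D$ there is no standard family.

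Suppose that (i), or the ``if'' part of (ii), fails for every choice of its constant. Then there is a sequence of non-standard extremal families $\mf$ along which either
$$\text{(A)}\ \ s/E\to0,\qquad\text{or}\qquad\text{(B)}\ \ d\geq6,\ \ s+t<E\ \text{ and }\ p\to0.$$
In both cases $n\to\infty$ and $|\mf|\geq g$. We pass to subsequences freely, and all statements below are meant for large $n$.

For a Frankl family $\mk=\mk(X)$, put $\mb=\mf\bs\mk$, which is non-empty. If $|X|=t$, we call $F\bs X$ the \textit{tail} of $F\in\mb$.

\begin{cl}\label{near}
There is a Frankl family $\mk(X)$ for which one of the following holds.
\begin{enumerate}[\normalfont(a)]
\item $|\mb|\leq\min\{E',E/10\}$.
\item $|X|=t$, and all members of $\mb$ have the same tail, of size $d+1$.
\end{enumerate}
\end{cl}
\begin{proof}
For every Frankl family, $|\mf|\geq M-D$ implies $|\mk\bs\mf|\leq D+|\mb|$. By (\ref{sizes}), (a) holds if $|\mb|=o(p^2D)$.

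\medskip\noindent\textbf{Case 1.} $p$ is bounded away from $0$.
\medskip

Then (A) holds and we may fix $t$. Lemma \ref{dense} gives $|\mb|=o(D)$, as required.

\medskip\noindent\textbf{Case 2.} $p\to0$ and $d\to\infty$.
\medskip

By (\ref{small}), $|\mf|\geq(1-e^{-pd})M$, so $|\mf|/(pM)\to\infty$. By Lemma \ref{degree}, $s\leq E=O(p\rho M)$. Thus Proposition \ref{structure} applies with $\ve=1/4$. If $D\geq M/20$, part (i) gives $|\mb|=O(p^4D)$. Otherwise part (ii) gives $|\mb|=O(p^3D)$.

\medskip\noindent\textbf{Case 3.} $d$ is fixed.
\medskip

Let $s/E\to\sigma\in[0,1]$; if $\sigma>0$, then $d\geq6$. We have $E=\Theta(n^{d-1})$, so a sphere of radius at most $d-2$ has $o(E)$ members. A non-empty sphere $\ms(Z,d-1)$ has $|Z|=t+1+2a$ for some $0\leq a\leq d-1$. As $t/N<1/d$, its size is
\begin{equation}\label{capacity}
\binom{t+1+2a}{a}\binom{n-t-1-2a}{d-1-a}\leq\left(\left(1-\frac1d\right)^a+o(1)\right)E.
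\end{equation}

A \textit{midpoint} of two sets at distance $2\ell$ is a set at distance $\ell$ from both. There are $\binom{2\ell}{\ell}$ midpoints. A set within distance $v$ of both given sets is within distance $v-\ell$ of some midpoint.

Take adjacent $A,B\in\mf$. At least $|\mf|-2s\geq(d+1)E-s$ members of $\mf$ are within distance $2d$ of both. Hence $|A\sd B|=2d+2$. Label the midpoints $Z$ of $A$ and $B$ consistently along the sequence, and give them the weights
$$w(Z)=\lim|\mf\cap\ms(Z,d-1)|/E.$$
Each weight is at most $1$, and their sum is at least $d+1-\sigma$. Call $Z$ \textit{heavy} if $w(Z)>0$.

Say that a $k$-set $F$ is \textit{far} from a heavy $Z$ if $|F\sd Z|>d+1$. By parity the distance is then at least $d+3$. Such an $F$ is adjacent to all but $o(E)$ members $G$ of $\ms(Z,d-1)$. Indeed, if $|F\sd Z|\geq3d$, it is adjacent to all of them, and otherwise it is adjacent whenever $G\sd Z$ avoids $F\sd Z$. The spheres about distinct midpoints share $o(E)$ sets. The degree condition therefore has two consequences, the second by double counting.
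\begin{enumerate}[(1)]
\item For each $F\in\mf$, the heavy midpoints far from $F$ have total weight at most $\sigma$.
\item For each heavy $Z$, at most $(\sigma+o(1))E$ members of $\mf$ are far from $Z$.
\end{enumerate}

Suppose that heavy $Z_1$ and $Z_2$ have distance at least $4$. All but $o(E)$ members of $\ms(Z_2,d-1)$ are far from $Z_1$, so $\sigma>0$ and $d\geq6$. By (2), all but $(2\sigma+o(1))E$ members of $\mf$ are within distance $d+1$ of both. Hence $|Z_1\sd Z_2|=4$, and these members are within distance $d-1$ of one of the six midpoints of $Z_1$ and $Z_2$. These six cannot all have size $t+1$, since then $Z_1$ or $Z_2$ would have size $t-1$. Now (\ref{capacity}) gives $d+1+\sigma\leq2\sigma+6-1/d$, which is false.

So the heavy midpoints are pairwise at distance $2$. Fix one of them, $Z_0$. For the others, the pairs $Z\sd Z_0$ are pairwise intersecting edges of a bipartite graph with parts $Z_0\sd A$ and $Z_0\sd B$. They therefore have a common point $z$. With $X=Z_0\sd\{z\}$, the heavy midpoints are the sets $X\sd\{x\}$, where $x$ ranges over a set $P$ of bounded size. Since $\ms(X,d)\neq\emptyset$, $\mk(X)$ is a Frankl family.

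A set $F\in\mb$ is far from $X\sd\{x\}$ unless $|\widehat F|=d+2$ and $x\in\widehat F$. By (1), every $F\in\mb$ has $|\widehat F|=d+2$ and $|\widehat F\cap P|\geq d+1-2\sigma\geq d-1$. If $d\geq6$, then $|\mb|=O(n^3)=o(E')$, and (a) holds.

Otherwise $\sigma=0$, so $|P|\geq d+1$ and $P\subseteq\widehat F$ for all $F\in\mb$. If $|P|=d+2$, then $|\mb|=1$ and (a) holds. If $|P|=d+1$, then all heavy midpoints have weight $1$, and so have size $t+1$ by (\ref{capacity}). Thus either $|X|=t+2$ and $P\subseteq X$, or $|X|=t$ and $P\cap X=\emptyset$. In the first situation (\ref{type}) gives $|\widehat F\cap X|=2<|P|$, which is impossible. In the second, every tail equals $P$, and (b) holds.
\end{proof}

\begin{cl}\label{onetail}
In Claim \ref{near}, \textnormal{(a)} implies \textnormal{(b)}.
\end{cl}
\begin{proof}
Let $|X|=t+2r$. By Lemma \ref{shift} (ii), $|\mf|\leq M_r-D_r+s+|\mb|$. For $r\geq1$ this is at most $T+s<g$ by Lemma \ref{compare}. So $|X|=t$.

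If some tail has at least $d+2$ points, then by Lemma \ref{shift} (ii) the corresponding member has at least
$$\binom{N-1}{d}+(d+2)E=D+(d+1)E$$
neighbours in $\mk$. This again gives $|\mf|<g$. So all tails have $d+1$ points.

For each tail, $\mf$ contains at most $s$ of the $D$ members of $\mk$ that avoid it. Suppose that $W_1\neq W_2$ are tails, and put $i=|W_2\bs W_1|$. Then $2D-\binom{N-i}{d}$ members of $\mk$ avoid at least one of them, so
$$T+s<|\mf|\leq T-\left(D-\binom{N-i}{d}\right)+2s+|\mb|.$$
The bracket is at least $E$, and hence $s\geq0.9E$. Thus (B) holds, $s\geq t$ and $E'=o(E)$. If $i\geq2$, the bracket is at least $(2-o(1))E$, contradicting $s<E$. Therefore any two tails share $d$ points.

Suppose that three tails have the form $W_0\cup\{x_j\}$, $j=1,2,3$. At least $D+E$ members of $\mk$ avoid $W_0$. At most $3E'$ of them contain two or more of the $x_j$. Each of the others avoids at least two of the three tails, so at most $3s/2$ of those lie in $\mf$. Hence
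$$|\mf|\leq T-E+3s/2+4E'<T+s,$$
a contradiction.

It follows that all tails lie in the $(d+2)$-set $W_1\cup W_2$. If there are $\ell\geq2$ tails, then $D+(\ell-1)E$ members of $\mk$ avoid at least one of them, and $|\mb|\leq\ell t$. Therefore
$$|\mf|\leq T-(\ell-1)E+\ell(s+t)=g-(\ell-1)(E-s-t)<g.$$
This contradiction proves the claim.
\end{proof}

By the two claims, (b) holds. Let $W$ be the common tail. The members of $\mb$ have the form $(X\bs\{x\})\cup W$, and no two of them are adjacent. Since $\mf$ is not $t$-intersecting, some member of $\mf\cap\mk$ avoids $W$. Every such member is adjacent to all of $\mb$. So there are at most $s$ such members, and $|\mb|\leq\min\{s,t\}$. Exactly $T$ members of $\mk$ meet $W$. As $|\mf|\geq g$, all these bounds are attained. Thus $\mf$ is standard, contrary to its choice.
\end{proof}

\begin{re}\label{R2}
The hypotheses of Theorem \ref{T3} are sharp in the following senses.

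First, $E\geq N-1\geq2t$ throughout its range. By Example \ref{twotails}, the conclusion of (i) fails for every $s\geq E$.

Second, let $d\geq3$ and $2k\leq n<(t+1)(d+1)$. Then the conclusion fails for every $s$. To see this we may assume $s\leq D_0$. The proof of Lemma \ref{compare} gives $D_1>D_0$ and $M_1-D_1\geq M_0-D_0+E'$, and here $E'\geq t$. Take $|X|=t+2$, add one member of $\ms(X,d+2)$ to $\mk(X)$, and delete all but $s$ of its neighbours. The result is larger than a standard family.

Third, the number $6$ in (ii) cannot be lowered. Let $d=5$, $n=6t+7$, $s=\lfloor0.95E\rfloor$ and $t\to\infty$. Take disjoint sets $Y$ and $Q$ of sizes $t$ and $4$. For each $x\in Q$, choose $s$ of the $k$-sets $F\supseteq Y$ with $F\cap Q=\{x\}$. Also take all $(0.8+o(1))E$ of the $k$-sets $F$ with $|F\cap Y|=t-1$ and $F\cap Q=Q\bs\{x\}$. Adjacent pairs occur, but only between the two classes belonging to the same $x$. So this family is $s$-almost $t$-intersecting. It has $(7+o(1))E$ members, while $g=(6.95+o(1))E$.
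\end{re}

\section{Estimates for binomial coefficients}\label{S6}

In the first three lemmas $p$ is at most a small absolute constant, and the implied constants are absolute. We use the function
\begin{equation}\label{psi}
\psi(x,\mu)=x\log\frac x\mu-x+\mu\geq\frac{(x-\mu)^2}{2\max\{x,\mu\}},
\end{equation}
with $\psi(0,\mu)=\mu$.

\begin{lem}\label{sphere}
If $\ms(X,a)$ has type $(a_1,a_2)$ and $\Psi=\psi(a_1,pn_1)+\psi(a_2,pn_2)$, then
$$|\ms(X,a)|=O\left((1+|a-d|)\Big(\frac{1-p}{p}\Big)^{a-d}e^{-\Psi/2}M\right).$$
\end{lem}
\begin{proof}
Let $b(\ell,x)=\binom\ell xp^x(1-p)^{\ell-x}$ and $\mu=p\ell$. Then
$$b(\ell,x)=O\big((1+\mu)^{-1/2}e^{-\psi(x,\mu)/2}\big).$$
For $\mu/2\leq x\leq2\mu$ this follows from Stirling's formula. For other $x$ it follows from Chernoff's bound $b(\ell,x)\leq e^{-\psi(x,\mu)}$, since $\psi(x,\mu)=\Omega(\mu)$. Stirling's formula also gives $b(\ell,x)=\Omega((1+\mu)^{-1/2})$ when $|x-\mu|\leq1/2$.

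Put $t_1=t$, $t_2=n-2k+t$ and $\Lambda=((1+pt_1)(1+pt_2))^{-1/2}$. By (\ref{type}), $t_i\leq n_i+|a-d|$, so $1+pt_i\leq(1+pn_i)(1+|a-d|)$. Hence
$$p^a(1-p)^{n-a}|\ms(X,a)|=b(n_1,a_1)\,b(n_2,a_2)=O\big((1+|a-d|)\Lambda e^{-\Psi/2}\big).$$

Now let $r$ be an integer nearest to $dt/(n-2d)$, and consider instead a sphere of radius $d$ and type $(r,d-r)$. For this sphere $n_i=t_i+2a_i$ and $|a_i-pn_i|=|(1-2p)r-pt|\leq1/2$. So $1+pn_i=O(1+pt_i)$, and $p^d(1-p)^{n-d}M=\Omega(\Lambda)$. The lemma follows by division.
\end{proof}

\begin{lem}\label{taylor}
Let $\kappa=\log\frac{1-p}{1-2p}=O(p)$. If $\ell\geq1$ and $u,v=O(p\ell)$, then
$$-\log R(\ell,u,v)=\ell\,\Phi(p,p)+\kappa(u+v-2p\ell)+O\left(\frac{(u-p\ell)^2+(v-p\ell)^2}{\ell}+p^2\right).$$
\end{lem}
\begin{proof}
Comparing each term with an integral over a unit square, we have
$$-\log R(\ell,u,v)=\sum_{i=0}^{u-1}\sum_{j=0}^{v-1}\log\frac{\ell-i-j}{\ell-i-j-1}=\ell\,\Phi\left(\frac u\ell,\frac v\ell\right)+O\left(\frac{uv}{\ell^2}\right).$$
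Both partial derivatives of $\Phi$ at $(p,p)$ equal $\kappa$, and its second derivatives are bounded on $[0,\frac14]^2$. Taylor's formula completes the proof.
\end{proof}

\begin{lem}\label{degree}
Let $\ms(X,d)$ have type $(a_1,a_2)=(r,d-r)$, and suppose $M_r\geq M/2$. Then
$$|\ms(X,d)|=(1+O(p^2))M_r,\qquad a_i=O(pn_i),\qquad D_r=(1+O(p))\rho M_r.$$
\end{lem}
\begin{proof}
By Lemma \ref{sphere}, the spheres of radii $d-2,d-4,\ldots$ have $O(p^2M)$ members in total. This is the first assertion. The same lemma then gives $\psi(a_i,pn_i)=O(1)$. As $a_i$ is an integer, it follows that $a_i=O(pn_i)$, and then $(a_i-pn_i)^2=O(pn_i)$ by (\ref{psi}). By (\ref{ball}),
$$\frac{D_r}{|\ms(X,d)|}=\prod_{i=1}^2R(n_i,a_i,a_i)\frac{n_i-2a_i}{n_i-a_i}.$$
Apply Lemma \ref{taylor} to both factors. The linear terms cancel because $a_1+a_2=pn$, so the product is $(1+O(p))\rho$.
\end{proof}

\begin{lem}\label{compare}
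Let $n>(t+1)(d+1)$ and $1\leq r\leq d$. Then $M_r<M_0$. If $d\geq2$, then also
$$M_r-D_r\leq M_0-D_0-\binom{n-k-2}{d-2}.$$
\end{lem}
\begin{proof}
Put $N=n-k-1$, so that $N\geq td+1$. For $0\leq j<d$, let
$$Q_j=\binom{t+2j}{j}\binom{n-t-2j-2}{d-j}\geq D_j,\qquad\lambda_j=\frac{(t+j)(d-j)}{(j+1)(N-j)}.$$
The two differences of the families $\mk([t+2j])$ and $\mk([t+2j+2])$ have sizes $Q_j$ and $\binom{t+2j}{j+1}\binom{n-t-2j-2}{d-j-1}=\lambda_jQ_j$. Also $D_{j+1}=\lambda_jD_j$. Therefore
$$M_j-M_{j+1}=(1-\lambda_j)Q_j,\qquad(M_j-D_j)-(M_{j+1}-D_{j+1})=(1-\lambda_j)(Q_j-D_j).$$
Since $\lambda_j\leq\lambda_0=td/N\leq1-1/N$, the sequence $M_j$ is strictly decreasing and $M_j-D_j$ is non-increasing. Finally, for $d\geq2$,
\[Q_0-D_0=\binom{N+d-1}{d}-\binom Nd\geq(d-1)\binom N{d-1}=N\binom{N-1}{d-2}.\qedhere\]
\end{proof}

\end{document}
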